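\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Bayesian inverse problems with operator-independent priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast a posterior can contract in a linear inverse problem when the prior is not tailored to the forward operator. The likelihood is correctly specified and the prior is arbitrary: it may depend on the noise level, the parameter class, the loss, and the operator up to a small relative error. A general theorem shows that the rate delivered by the testing approach cannot be improved by any prior that is optimal for the direct problem, since repeating one scalar measurement is enough to force that rate. For mildly ill-posed problems we find the exact best exponent, among all priors, over Besov balls in $L^q$, $2\le q\le\infty$. It is strictly smaller than the minimax exponent for all spatially inhomogeneous classes in $L^2$ and for all H\"older classes in $L^\infty$. Finally, a prior that adapts to the Besov scale for one operator has no polynomial contraction rate at all for some arbitrarily close operator and some infinitely smooth truth.
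\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Outline}

Let $A:\H_1\to\H_2$ be a known, injective, bounded linear map between real separable Hilbert spaces and let $Z$ be Gaussian white noise. We study the posterior distribution of $f$ given
\begin{equation}\label{model}
Y=Af+n^{-1/2}Z,
\end{equation}
when the data come from a fixed $f_0$. Much of the appeal of Bayesian inversion \cite{St} lies in a division of labour: the prior describes the object, and the likelihood describes the instrument. One would like to choose a prior suited to, say, functions with jumps, and then use it with whichever instrument is available. Can this be done without losing the optimal rate of recovery?

The existing theory gives two kinds of answer. The first kind matches the prior to the operator. This was done for Gaussian priors by Knapik, van der Vaart and van Zanten \cite{KVZ} and for non-conjugate priors by Ray \cite{Ray}, whose priors are expanded in the singular basis of $A$ or in finite combinations of its elements. Ray notes that dependence on $A$ may look restrictive to a Bayesian. Later work in matched bases gives minimax rates for many classes and losses, in direct and in inverse problems \cite{AC,Ca14,DFG,HRS}.

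The second kind needs no matching. The testing method of \cite{GGV} gives a rate $\varepsilon_n$ for $Af$, and a stability estimate turns it into a rate $\omega(\varepsilon_n)$ for $f$, where $\omega$ is a modulus of continuity \cite{KS,Vo}. This route underlies most of the theory for nonlinear problems and for edge-preserving priors \cite{AW,Ni}. When $A$ smooths by a fixed number of derivatives, testing gives essentially minimax rates for Sobolev classes in the Hilbert norm \cite{GVY}; see also \cite{ALS} for Gaussian priors. In other situations $\omega(\varepsilon_n)$ is often slower than the minimax rate by a power of $n$. It is natural to blame the proof, or the choice of prior.

We show that such a loss is inherent in Bayes' formula. We allow any prior, and ask only that it work for all operators within a fixed, arbitrarily small, relative distance of $A$. These operators all have the same minimax rate, and the posterior is always computed with the correct one. There are three main conclusions.

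\begin{enumerate}
\item \emph{The testing rate is exact} (Theorem \ref{converse}, Corollary \ref{exact}). For a general operator, class and norm, no prior with the optimal rate $\varepsilon_n$ for $Af$ improves on $\omega(\varepsilon_n)$.
\item \emph{Giving up optimality for $Af$ recovers only part of the loss} (Theorem \ref{besov}). We compute the best exponent among all priors for Besov balls and $L^q$ losses. For example, for a ball of $B^1_{1\infty}$, which contains functions with jumps, and one degree of ill-posedness, the $L^2$ testing rate is $n^{-2/15}$, the best posterior rate is $n^{-1/7}$ and the minimax rate is $n^{-1/6}$, up to logarithms.
\item \emph{Adaptation to spatial inhomogeneity requires knowledge of the operator} (Theorem \ref{adaptive}). A prior that adapts to the Besov scale for $A$ has no polynomial rate for some fixed neighbouring operator and some fixed $C^\infty$ truth. In the supremum norm a polynomial loss already occurs among convolution operators, which share a singular basis.
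\end{enumerate}

Earlier lower bounds on contraction rates, such as \cite{Ca08,KVZ}, concern particular priors. Hoffmann, Rousseau and Schmidt-Hieber \cite{HRS} bound posterior tail probabilities from below for all priors. Their result limits what testing can prove, but in their model a suitable prior still attains the minimax rate. Closest in spirit is the work of Robins and Ritov \cite{RR} and of Ritov, Bickel, Gamst and Kleijn \cite{RBGK}, on the difficulty of estimating real parameters with priors that ignore the design or the target. To our knowledge, the results below are the first to determine the best contraction rate of operator-independent priors in cases where it is not the minimax rate.

The mechanism is as follows. A posterior with small spread must suppress faint signals that are spread over many coordinates. This is a form of the bias--variance trade-off, cf.\ \cite{BR,DS}. If a measurement couples the suppressed signal to a feature that the prior accepts, the posterior uses that feature to explain it. For least squares in a truncated basis the effect is known from Seidman's example \cite{Se} and as spectral leakage \cite{TS}. We prove that no prior avoids it. Our lower bounds take the worst case over neighbouring operators, and do not assert that a given prior fails for a given operator.

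We write $|\cdot|$ and $\ip{\cdot}{\cdot}$ for the norm and inner product of any data space or Euclidean space, and $|\cdot|_p$ for the $\ell^p$ norm. The symbols $\lesssim$ and $\simeq$ denote inequality and equality up to constants independent of $n$.

\subsection{Linear inverse problems}

For $\eta>0$, let $\cA_\eta$ be the set of linear maps $A'$ from $\H_1$ into a separable Hilbert space such that
\begin{equation}\label{nbhd}
|Af|^2\le |A'f|^2\le(1+\eta)|Af|^2\qquad\text{for all }f\in\H_1 .
\end{equation}
If $|A_1f|\le|A_2f|$ for all $f$, data for $A_1$ can be simulated from data for $A_2$ by applying a contraction and adding independent noise. The experiment for $A'\in\cA_\eta$ therefore lies between the experiments for $A$ at levels $n$ and $(1+\eta)n$, and has the same minimax rates. Small-ball, entropy and stability conditions are also unchanged up to constants, so a theorem that uses only such conditions applies to all of $\cA_\eta$ at once. Since $\cA_\eta$ grows with $\eta$, we may assume $\eta\le1$ in lower bounds.

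We need only simple members of $\cA_\eta$. For an orthogonal projection $P$ of $\H_2$, put
\[
A_Pf=(Af,\sqrt\eta\,PAf).
\]
This is the original experiment together with an independent repetition of the measurements in the range of $P$. When $P$ is the projection onto a unit vector $u$ we write $A_u$. In that case one additional number is observed. The law of the posterior depends on $A'$ only through $A'^*A'$, so $A_P$ can be replaced by $(I+\eta P)^{1/2}A$.

\subsection{Examples}\label{examples}

\subsubsection{Deconvolution}\label{deconv}

Let $\H_1=\H_2=L^2(\T)$, $\T=\R/\mathbb Z$, and let $A$ multiply the $k$th Fourier coefficient by $(1+k^2)^{-\alpha/2}$, where $\alpha\ge0$. Each $A'\in\cA_\eta$ has singular values of order $k^{-\alpha}$ when $\alpha>0$, so it is mildly ill-posed in the sense of \cite{Ray}. It also satisfies the smoothing condition $|A'f|\simeq\|f\|_{H^{-\alpha}}$ of \cite{GVY}.

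Let $\{\psi_{jk}\}$ be the periodized Meyer basis, with the constant function included in level $j=0$. Write $x_{jk}=\ip{Af}{\psi_{jk}}$ and $x_j=(x_{jk})_k$. The operator $A$ shifts the Besov scale by $\alpha$. By the wavelet characterization of that scale \cite{GN16,ST}, we may take
\[
\cF^\gamma_p=\big\{f:\ |x_j|_p\le2^{-j(\gamma+\alpha+1/2-1/p)}\text{ for all }j\big\}
\]
as the unit ball of $B^\gamma_{p\infty}(\T)$, and we have
\begin{equation}\label{Lq}
\sup_j2^{j(\alpha+1/2-1/q)}|x_j|_q\ \lesssim\ \|f\|_{L^q}\ \lesssim\ \sum_j2^{j(\alpha+1/2-1/q)}|x_j|_q .
\end{equation}
For $1\le p\le\infty$, $2\le q\le\infty$ and $\gamma>(1/p-1/q)_+$, set
\begin{equation}\label{nu}
\nu=\min\Big\{\frac{\gamma}{\gamma+\alpha},\ \frac{\gamma-1/p+1/q}{\gamma+\alpha+1/2-1/p}\Big\},\qquad
\kappa^*=\min\Big\{\frac{\gamma}{2\gamma+2\alpha+1},\ \frac\nu2\Big\}.
\end{equation}
Up to logarithmic factors, the minimax rate over $\cF^\gamma_p$ in $L^q$ is $n^{-\kappa^*}$, and thresholding attains it \cite{Do,DJKP,JKPR}.

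\subsubsection{Boxcar deconvolution}\label{boxcar}

Let $A$ be convolution on $\T$ with the uniform law on an interval of badly approximable length. Its Fourier multipliers lie between multiples of $k^{-2}$ and $|k|^{-1}$ in absolute value. They are of order $|k|^{-1}$ for at least one of any two consecutive frequencies, and of order $k^{-2}$ along a sequence of frequencies with bounded ratios. The minimax $L^2$ rate over a ball of $H^\gamma$ is $n^{-\gamma/(2\gamma+4)}$ \cite{JR}.

\subsection{The posterior distribution and other preliminaries}

A prior is any Borel probability measure $\Pi$ on $\H_1$. For the operator $A'$, the posterior is
\begin{equation}\label{bayes}
\Pi(df\mid Y)\ \propto\ \exp\Big(n\ip{A'f}{Y}-\frac n2|A'f|^2\Big)\,\Pi(df),
\end{equation}
where $\ip{A'f}{Y}$ is defined by its series in an orthonormal basis. The notation $\E^{A'}_{f_0}$ means that the data are generated from $f_0$ with the operator $A'$, and that the same $A'$ is used in \eqref{bayes}.

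Throughout, $\cF\subset\H_1$ is compact, convex and symmetric. The loss $\|\cdot\|$ is a Borel seminorm, possibly infinite at some points, that is bounded and not identically zero on $\cF$. A sequence of priors $\Pi_n$ \emph{contracts at rate $\xi_n$ over $(\cA,\cF)$} if
\[
\sup_{A'\in\cA}\ \sup_{f_0\in\cF}\ \E^{A'}_{f_0}\,\Pi_n(\|f-f_0\|>\xi_n\mid Y)\to0 .
\]
A rate for the loss $|Af-Af_0|$ is called a \emph{direct rate}. The modulus of continuity is
\[
\omega(\varepsilon)=\sup\{\|f\|:\ f\in\cF,\ |Af|\le\varepsilon\}.
\]
It satisfies $\omega(c\varepsilon)\ge c\,\omega(\varepsilon)$ for $0\le c\le1$. A \emph{cube} of dimension $D$ and radius $b$ is a set $\{bD^{-1/2}\sum_{i\le D}\pm e_i\}$ with $e_1,\dots,e_D$ orthonormal in $\H_2$.

\section{General contraction results}\label{general}

Our first theorem is a converse to the testing approach. It makes no assumption on the form of the prior or on the singular vectors of $A$.

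\begin{theorem}\label{converse}
Let $0<\eta\le1$ and $400/(\eta\sqrt n)\le b\le\varepsilon$. Suppose that $A\cF$ contains a cube of radius $b$ and dimension $D\ge10^6n\varepsilon^2$. Let $\Pi$ be a prior such that, for all $f_0\in\cF$,
\begin{align}
\E^{A}_{f_0}\Pi(|Af-Af_0|>\varepsilon\mid Y)&\le1/100,\label{direct}\\
\E^{A'}_{f_0}\Pi(\|f-f_0\|>\xi\mid Y)&\le1/100\quad\text{for }A'=A\text{ and every }A'=A_u.\label{inverse}
\end{align}
Then $\xi\ge\eta\,\omega(b^2/\varepsilon)/4000$.
\end{theorem}

The cube condition says that the problem is nonparametric. The bound weakens when $\varepsilon$ is much larger than $b$, which suggests undersmoothing. The next theorem exploits this by making the prior flat on a subspace, whose dimension does not enter the entropy condition.

Let $V\subset\H_1$ be finite-dimensional and let $Q$ be the projection onto $V$ for which $A(I-Q)f\perp AV$. Let $\Gamma$ be the Gaussian law on $V$ with density proportional to $e^{-n|Av|^2/2}$. All objects in the next statement except $A$, $\cF$ and $\eta$ may depend on $n$.

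\begin{theorem}\label{upper}
Let $n\varepsilon_n^2\to\infty$ and let $K\subset V$ be compact, convex and symmetric with $\Gamma(K)\to1$. Let $\cN\subset(I-Q)\cF$ be an $\varepsilon_n$-net of $(I-Q)\cF$ for the norm $|A\cdot|$, with $\log\#\cN\le n\varepsilon_n^2$. Let $\Pi_n$ be the law of $v+w$, where $v$ is uniform on $Q\cF+2K$ and $w$ is independent and uniform on $\cN$. For every $\eta>0$ there is $M<\infty$ such that
\[
\inf_{A'\in\cA_\eta}\ \inf_{f_0\in\cF}\ \E^{A'}_{f_0}\,\Pi_n\big(f-f_0\in2K+\{h:|Ah|\le M\varepsilon_n\}\mid Y\big)\to1 .
\]
\end{theorem}

For $V=\{0\}$ this gives the usual bound of \cite{GGV,KS}. Together with Theorem \ref{converse}, it identifies that bound as the exact rate.

\begin{corollary}\label{exact}
Let $n\varepsilon_n^2\to\infty$. Suppose that $A\cF$ contains an $\varepsilon_n$-net of itself with at most $e^{n\varepsilon_n^2}$ points. Suppose also that for each $L$ there is $c>0$ such that, for large $n$, $A\cF$ contains a cube of radius $c\varepsilon_n$ and dimension at least $Ln\varepsilon_n^2$. Let $\eta>0$.
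\begin{enumerate}
\item[(a)] Some sequence of priors has direct rate $O(\varepsilon_n)$ and rate $O(\omega(\varepsilon_n))$ over $(\cA_\eta,\cF)$.
\item[(b)] No sequence of priors with direct rate $O(\varepsilon_n)$ over $(\{A\},\cF)$ has rate $o(\omega(\varepsilon_n))$ over $(\cA_\eta,\cF)$.
\end{enumerate}
\end{corollary}

For the boxcar operator of Section \ref{boxcar} and a ball of $H^\gamma$, the hypotheses hold with $\varepsilon_n\simeq n^{-(\gamma+1)/(2\gamma+3)}$, and $\omega(\varepsilon)\simeq\varepsilon^{\gamma/(\gamma+2)}$ in $L^2$. The exact exponent in the corollary is thus the minimax exponent multiplied by $(2\gamma+2)/(2\gamma+3)$. A loss can therefore occur even for Sobolev classes in the Hilbert norm.

The corollary also applies when $\|f\|$ is the absolute value of a linear functional. Since $\omega(\varepsilon)\gtrsim\varepsilon$ for small $\varepsilon$, a prior as in (b) does not contract at rate $n^{-1/2}$ for any functional that is non-zero on $\cF$, however smooth, uniformly over $(\cA_\eta,\cF)$.

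\section{Main results}\label{main}

In this section $A$ is the operator of Section \ref{deconv} and $\eta>0$ is fixed.

\subsection{Priors for a given class}\label{given}

We now drop every requirement on the direct rate. The prior may depend on $n,\alpha,\gamma,p,q$ and $\eta$ in any way.

\begin{theorem}\label{besov}
Let $1\le p\le\infty$, $2\le q\le\infty$ and $\gamma>(1/p-1/q)_+$. With $r=\min(p,2)$ and $\nu$ as in \eqref{nu}, put
\[
\kappa=\min\Big\{\frac{\nu(r\gamma+2\alpha)}{4\alpha+2+\nu\,(r(2\gamma+2\alpha+1)-2)},\ \frac\nu2\Big\}.
\]
Some sequence of priors contracts in $L^q$ at rate $O(n^{-\kappa}(\log n)^{3/2})$ over $(\cA_\eta,\cF^\gamma_p)$, and no sequence of priors does so at rate $o(n^{-\kappa})$. Moreover $\kappa\le\kappa^*$, with equality if and only if
\begin{equation}\label{phase}
\gamma\Big(\frac12-\frac1q\Big)\le\alpha\Big(\frac1q-\frac1p\Big)\qquad\text{or}\qquad(q=\infty\text{ and }p\le2).
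\end{equation}
\end{theorem}

For the $L^2$ loss, \eqref{phase} holds exactly when $\alpha=0$ or $p\ge2$. The positive results of \cite{GVY} for Sobolev classes therefore cannot be extended to any $p<2$ in an ill-posed problem, whatever the prior. These spatially inhomogeneous classes are a main reason for using non-conjugate priors \cite{AW}. For H\"older classes, the minimax exponent is attainable exactly when $q\le2+2\alpha/\gamma$.

The table compares $\kappa$ and $\kappa^*$ with the testing exponent $\nu(\gamma+\alpha)/(2\gamma+2\alpha+1)$.
\begin{center}
\begin{tabular}{ccc|ccc}
class & loss & $\alpha$ & testing & best prior & minimax\\\hline
$B^1_{2\infty}$ & $L^2$ & $1$ & $1/5$ & $1/5$ & $1/5$\\
$B^1_{1\infty}$ & $L^2$ & $1$ & $2/15$ & $1/7$ & $1/6$\\
$B^1_{\infty\infty}$ & $L^\infty$ & $0$ & $2/9$ & $2/7$ & $1/3$
\end{tabular}
\end{center}
In the last row the problem is well-posed. The lower bound there uses only direct observation of $f$ and at most one further scalar measurement.

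\subsection{Adaptive priors}\label{adapt}

The priors that attain $\kappa$ are confined to a neighbourhood of $\cF^\gamma_p$, which limits the size of any spurious feature. An adaptive prior cannot be confined in this way. The following condition concerns only the operator $A$ itself.

\begin{condition}\label{cond}
Let $p\in\{1,2\}$, $\gamma>1/p-1/2$ and $L>0$, and let $\kappa^*$ be given by \eqref{nu} with $q=2$. For every such choice and every $\kappa'<\kappa^*$, the sequence $\Pi_n$ contracts in $L^2$ at rate $n^{-\kappa'}$ over $(\{A\},L\cF^\gamma_p)$.
\end{condition}

This is the behaviour one expects of a sparsity prior. It holds whenever the posterior mimics thresholding of the coefficients $x_{jk}$, as spike-and-slab posteriors do \cite{HRS}. An example is the prior under which the $x_{jk}$ are independent, each being $N(0,n)$ with probability $(n2^j)^{-6}$ and zero otherwise.

\begin{theorem}\label{adaptive}
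Let $\Pi_n$ be any sequence of priors satisfying Condition \ref{cond}.
\begin{enumerate}
\item[(a)] If $\alpha>0$, there are $A'\in\cA_\eta$, $f_0\in C^\infty(\T)$ and a subsequence of $n$ along which
\[
\E^{A'}_{f_0}\Pi_n(\|f-f_0\|_{L^2}\le n^{-\kappa'}\mid Y)\to0\qquad\text{for every }\kappa'>0 .
\]
\item[(b)] If $\alpha\ge0$ and $\gamma>0$, there are a Fourier multiplier $A'\in\cA_\eta$, a function $f_0\in B^\gamma_{\infty\infty}(\T)$ and a subsequence of $n$ along which
\[
\E^{A'}_{f_0}\Pi_n(\|f-f_0\|_{L^\infty}\le n^{-\kappa'}\mid Y)\to0\qquad\text{for every }\kappa'>\frac{\gamma-1/2}{2\gamma+2\alpha+1}.
\]
\end{enumerate}
\end{theorem}

Here neither $A'$ nor $f_0$ depends on $n$. In (a) a thresholding estimator converges at nearly the parametric rate, while the posterior has no polynomial rate. Part (b) stays within ordinary deconvolution, with a square-integrable kernel if $\alpha>1/2$. It shows that knowing the singular basis exactly and the singular values to within one percent is not enough. For $\gamma<1/2$ the posterior is inconsistent in $L^\infty$. For $\alpha=0$ the exponent in (b) is the one obtained by testing in \cite{GN11}, which was improved in \cite{Ca14,HRS} for direct observations.

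\section{Proof of Theorem \ref{converse}}

We first show that a statistic of small norm cannot correlate with a faint signal. Let $1\le t^2\le D$. We use two random vectors $G\in\R^D$ with $|G|=t$. The \emph{dense} one has independent entries $\pm t/\sqrt D$ with fair signs. For the \emph{sparse} one, $t^2$ is an integer and we form $t^2$ disjoint groups of $\lfloor D/t^2\rfloor$ coordinates. In each group, independently, one uniformly chosen entry equals $1$. All other entries are $0$.

\begin{lemma}\label{shrink}
Let $G$ be dense or sparse, and let $Y=G+Z$ with $Z$ an independent standard Gaussian vector. If $T\in\R^D$ is conditionally independent of $G$ given $Y$ and $|T|\le R$, then
\[
\E|\ip GT|\le3t^2R/\sqrt D .
\]
By symmetry, the same holds if $Y=-G+Z$.
\end{lemma}

\begin{proof}
Let $\bar G=\E(G\mid Y)$. In the dense case put $\delta=t/\sqrt D\le1$. Given $Y$, the entries of $G$ are independent, with means $\delta\tanh(\delta Y_i)$ and variances at most $\delta^2$. Thus $\E|\bar G|^2\le2D\delta^4$ and
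\[
\E\ip GT^2\le R^2(\E|\bar G|^2+\delta^2)\le3t^4R^2/D .
\]
In the sparse case put $m=\lfloor D/t^2\rfloor$. In each group, the conditional probability of the true position has expectation
\[
\E\frac{e^{Z_1+1}}{e^{Z_1+1}+e^{Z_2}+\dots+e^{Z_m}}\le e\,\E\frac{e^{Z_1}}{e^{Z_1}+\dots+e^{Z_m}}=\frac em .
\]
Hence $\E|\bar G|^2=\E\ip G{\bar G}\le et^2/m\le2et^4/D$. The entries of $G$ are non-negative, so $\E|\ip GT|\le\E\sum_i\bar G_i|T_i|\le R(\E|\bar G|^2)^{1/2}$.
\end{proof}

The idea of the next proof is to replace the extra measurement by one simulated from the posterior itself. This leaves the law of a posterior draw unchanged. If the posterior shrinks, however, the resulting sufficient statistic looks like genuine data from a different truth, and the draw cannot be close to both truths.

\begin{proof}[Proof of Theorem \ref{converse}]
Replacing $A,b,\varepsilon$ by $\sqrt nA,\sqrt nb,\sqrt n\varepsilon$, we may take $n=1$. Fix $f_1\in\cF$ with $|Af_1|\le b^2/(40\varepsilon)$. It suffices to prove that $\xi\ge\eta\|f_1\|/96$.

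\emph{Step 1: a line along which the posterior shrinks.} Let $g\in\cF$ be random, with $Ag$ uniform on the cube. Put
\[
h=(g+f_1)/6,\qquad\tau=|Ah|\ge39b/240,\qquad m(f)=\ip{Af}{Ah}/\tau^2 .
\]
Then $sh\in\cF$ for $|s|\le3$, and $m(sh)=s$. Let $s$ be uniform on $[1,2]$ and independent of $g$. Generate $Y$ from $sh$ with the operator $A$, and draw $f$ from the posterior.

Since $|A(sh)|\le\varepsilon$, \eqref{direct} gives $|Af|\le2\varepsilon$ with probability at least $0.99$. Let $T$ be the projection of $Af\,1\{|Af|\le2\varepsilon\}$ onto the span of the cube. Lemma \ref{shrink}, applied given $s$ with $G=sAg/6$, yields $\E|\ip{Ag}T|\le2b^2\varepsilon/\sqrt D\le b^2/500$. So with probability at least $0.91$ we have both $|\ip{Af}{Ag}|\le b^2/40$ and $|\ip{Af}{Af_1}|\le b^2/20$. On this event $|m(f)|\le b^2/(80\tau^2)<1/2$.

The law of $g$ is symmetric, so $\|g+f_1\|\ge\|f_1\|$ with probability at least $1/2$. We can therefore fix a value of $g$ for which
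\begin{equation}\label{step1}
\|h\|\ge\|f_1\|/6\qquad\text{and}\qquad\P(|m(f)|>1/2)\le0.18 .
\end{equation}

\emph{Step 2: a genuine extra measurement.} Let $u=Ah/\tau$. Split $Y$ into $y=\ip Yu/\tau$ and its part $Y^\perp$ orthogonal to $u$. For truths on the line $\R h$, the part $Y^\perp$ is pure noise. After rescaling, the extra observation in $A_u$ has the form $w=m(f)+\zeta/(\sqrt\eta\,\tau)$ at the parameter $f$, with $\zeta$ standard normal. The log-likelihood for $A_u$ is a function of $(f,Y^\perp)$ plus
\[
(1+\eta)\tau^2\big(z\,m(f)-m(f)^2/2\big),\qquad z=\frac{y+\eta w}{1+\eta}.
\]
The posterior for $A_u$ is thus a kernel $\Pi_u(\cdot\mid Y^\perp,z)$.

Under the truth $\sigma h$, the variable $z-\sigma$ is independent of $Y^\perp$ and is centred Gaussian with variance $1/((1+\eta)\tau^2)$. Put $\delta=\eta/16$. Chebyshev's inequality and $\eta b\ge400$ give $\P(|z-\sigma|>\delta)\le0.08$. Define
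\[
\phi(z)=\E\,\Pi_u\big(\|f-zh\|>\xi+\delta\|h\|\ \big|\ Y^\perp,z\big),\qquad z\in\R,
\]
the expectation being over $Y^\perp$. By \eqref{inverse}, $\E^{A_u}_{\sigma h}[\phi(z)1\{|z-\sigma|\le\delta\}]\le0.01$ for $|\sigma|\le3$. Integrating over $\sigma$ gives
\begin{equation}\label{step2}
\int_{-5/2}^{5/2}\phi(z)\,dz\le0.12 .
\end{equation}

\emph{Step 3: a simulated extra measurement.} Return to $s$, $Y$ and the posterior draw $f$ of Step 1. With an independent standard normal $\zeta$, put
\[
w^*=m(f)+\frac{\zeta}{\sqrt\eta\,\tau},\qquad z^*=\frac{y+\eta w^*}{1+\eta}.
\]
By Bayes' formula, the conditional law of $f$ given $(Y,w^*)$ is $\Pi_u(\cdot\mid Y^\perp,z^*)$.

We claim that, given $Y^\perp$, the variable $z^*$ has a density bounded by $2$. For fixed $Y^\perp$, the posterior laws of $m(f)$ form an exponential family with natural parameter $\tau^2y$, so they are stochastically increasing in $y$. To compute the law of $(Y^\perp,z^*)$ we may therefore write $m(f)=\chi(Y^\perp,y,U)$, where $U$ is an independent uniform variable and $\chi$ is non-decreasing in $y$. For fixed $(Y^\perp,U,\zeta)$, the map $y\mapsto z^*$ is injective and has a $2$-Lipschitz inverse on its range. Moreover $y=s+\ip Zu/\tau$ is independent of $(Y^\perp,U,\zeta)$ and has a density bounded by $1$. This proves the claim, and \eqref{step2} now gives
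\begin{equation}\label{step3}
\P\big(|z^*|\le5/2,\ \|f-z^*h\|>\xi+\delta\|h\|\big)\le0.24 .
\end{equation}

Finally,
\[
z^*=s-\frac{\eta\,(s-m(f))}{1+\eta}+\frac{\ip Zu+\sqrt\eta\,\zeta}{(1+\eta)\tau}.
\]
The last term exceeds $\delta$ in absolute value with probability at most $0.08$. When it does not, and $|m(f)|\le1/2$, we have $|z^*|\le5/2$ and $s-z^*\ge\eta/4-\delta$. By \eqref{inverse}, \eqref{step1} and \eqref{step3}, with probability at least $1-0.01-0.18-0.24-0.08>0$,
\[
(\eta/4-\delta)\|h\|\le\|f-sh\|+\|f-z^*h\|\le2\xi+\delta\|h\| .
\]
Hence $\xi\ge\eta\|h\|/16\ge\eta\|f_1\|/96$.
\end{proof}

\section{Other proofs}

\subsection{Proofs of Section \ref{general} (General contraction results)}

We use three standard facts about a centred Gaussian vector $N$ and a closed, convex, symmetric set $K$; see \cite[Chapter 2]{GN16}. Write $\|\cdot\|_N$ for the Cameron--Martin norm. First, $\P(N\in K)$ does not decrease when the covariance decreases (Anderson's inequality). Second, $\P(N\in x+K)\ge e^{-\|x\|_N^2/2}\P(N\in K)$. Third, if $\P(N\in K)\ge1/2$, then $N$ is at $\|\cdot\|_N$-distance more than $\lambda$ from $K$ with probability at most $e^{-\lambda^2/2}$ (Borell's inequality).

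\begin{proof}[Proof of Theorem \ref{upper}]
Rescale so that $n=1$, write $\varepsilon\to\infty$ for the rescaled $\varepsilon_n$, and put $\Lambda=\sqrt{1+\eta}$. All limits below are uniform in $A'$ and $f_0$. Write $f_0=v_0+w_0$ with $v_0=Qf_0$.

For $x\in\ker Q$, let $Tx\in V$ be such that $A'Tx$ is the orthogonal projection of $A'x$ onto $A'V$, and put $A''x=A'(x-Tx)$. Since $Ax\perp AV$, \eqref{nbhd} gives
\begin{equation}\label{proj}
|Ax|\le|A''x|\le\Lambda|Ax|,\qquad|A'Tx|\le\Lambda|Ax| .
\end{equation}
Let $N\in V$ be such that $A'N$ is the projection of $Z$ onto $A'V$, and let $N'$ be an independent copy of $N$. Their Cameron--Martin norm is $|A'\cdot|\ge|A\cdot|$, so $\P(N\in K)\ge\Gamma(K)\to1$.

Up to a factor not depending on $(v,w)$, the likelihood of $v+w$ is
\[
\ell(w)\,e^{-|A'(v-v_0+T(w-w_0)-N)|^2/2},\qquad\ell(w)=e^{\ip{A''(w-w_0)}Z-|A''(w-w_0)|^2/2}.
\]
The posterior is therefore proportional to the following measure. Give $w\in\cN$ the weight $\ell(w)$, set $v=v_0-T(w-w_0)+N+N'$, integrate over $N'$, and restrict to $v\in Q\cF+2K$.

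Choose $w_1\in\cN$ with $|A(w_1-w_0)|\le\varepsilon$. With probability tending to one, $N\in K$ and $\ell(w_1)\ge e^{-\Lambda^2\varepsilon^2}$. The total mass is then at least
\[
\ell(w_1)\,\P(N'\in T(w_1-w_0)+K)\ge\tfrac12e^{-3\Lambda^2\varepsilon^2/2}.
\]
Next, $\E\,\ell(w)^{1/2}=e^{-|A''(w-w_0)|^2/8}$. By \eqref{proj}, the square root of the mass of $\{|A(w-w_0)|>L\varepsilon\}$ has expectation at most $e^{(1-L^2/8)\varepsilon^2}$. Since $\E\,\ell(w)=1$, the part where $N'$ is at $|A'\cdot|$-distance more than $L\varepsilon$ from $K$ has expected mass at most $e^{(1-L^2/2)\varepsilon^2}$. For large $L=L(\eta)$, Markov's inequality shows that both parts are negligible compared with the total mass. On the remaining part,
\[
f-f_0=N+N'-T(w-w_0)+(w-w_0)\in2K+\{h:|Ah|\le(2+\Lambda)L\varepsilon\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{exact}]
For (a), take $V=K=\{0\}$ in Theorem \ref{upper}, with $M\ge2$. If $f,f_0\in\cF$ and $|A(f-f_0)|\le M\varepsilon_n$, then $\|f-f_0\|\le M\omega(\varepsilon_n)$. For (b), apply Theorem \ref{converse} with $\varepsilon$ a large multiple and $b$ a small multiple of $\varepsilon_n$.
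\end{proof}

\subsection{Spurious features}

The lower bounds of Section \ref{main} rest on one lemma. It says that a posterior which detects a feature $v$ and suppresses a signal $G$ will report $v$ when only $G$ is present, once suitable measurements are repeated.

Fix $0<\eta\le1$, an element $f_*\in\H_1$, and a finite-rank orthogonal projection $P_0$ into the range of $A$. We use the parameter $\theta=\sqrt nA(f-f_*)$, so that the truth $\theta_0$ means $f_0=f_*+A^{-1}\theta_0/\sqrt n$. The following objects may depend on $n$:
\begin{itemize}
\item a number $t\to\infty$ and a unit vector $v$ in the range of $A$;
\item a random vector $G$ in the range of $A$, taking finitely many values, with $|G|=t$;
\item finite-rank orthogonal projections $P_1$ and $P=P(G)$, with $P_1$ non-random and $P_1v=v$.
\end{itemize}
We assume that
\begin{equation}\label{couple}
PG=\tfrac12(G+tv),\qquad|P\theta|^2\le|P_0\theta|^2+|P_1\theta|^2+\ip G\theta^2/t^2\quad\text{for all }\theta .
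\end{equation}
If $v$, $G$ and the range of $P_0$ are mutually orthogonal, \eqref{couple} holds with
\begin{equation}\label{rankone}
P_1=v\otimes v,\qquad P=P_0+u\otimes u,\qquad u=(v+G/t)/\sqrt2 .
\end{equation}
In the lemma, $\theta$ is a draw from the posterior of $\Pi_n$. Probabilities refer jointly to $G$, the data and this draw.

\begin{lemma}\label{spurious}
Suppose that, for the operator $A$,
\begin{enumerate}
\item[(i)] $|P_1(\theta-\theta_0)|=o_\P(t)$ at $\theta_0=ctv$, for each fixed $c\in[0,1]$;
\item[(ii)] $|P_0(\theta-\theta_0)|=o_\P(t)$ at $\theta_0=te$, for each fixed $e$ in the range of $P_0$ with $|e|\le1$;
\item[(iii)] $\ip G\theta=o_\P(t^2)$ at $\theta_0=G$ and at $\theta_0=-G$.
\end{enumerate}
Then there is $c>0$ such that, for the operator $A_P$ and the truth $\theta_0=G/2$, we have $\P(\ip v\theta>ct)\to1$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_k$ be an orthonormal basis of the range of $P_0$. Put $C_0=25k+19$ and $a=\eta t/(16(C_0+9))$. Use the same noise $Z$ for all truths, and let $\mu$ be the posterior law of $\theta$ for $A$ at $\theta_0=0$. By \eqref{bayes}, the posterior for $A$ at any other $\theta_0$ is proportional to $e^{\ip{\theta_0}\theta}\mu(d\theta)$.

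With probability tending to one over $(G,Z)$, each of the following finitely many sets has posterior mass at least $1/2$:
\[
\begin{array}{ll}
\{|P_1(\theta-\theta_0)|\le a/2\}&\text{at }\theta_0=0\text{ and at }\theta_0=av,\\
\{|P_0(\theta-\theta_0)|\le a/2\}&\text{at }\theta_0=\pm ae_i,\\
\{|\ip G\theta|\le a^2\}&\text{at }\theta_0=\pm G .
\end{array}
\]
We work on this event. If a set $B$ has posterior mass at least $1/2$ at $\theta_0$, then $\int e^{\ip{\theta_0}\theta}d\mu\le2\int_Be^{\ip{\theta_0}\theta}d\mu$. The last two lines therefore give
\begin{equation}\label{mgf}
\int e^{a|\ip{e_i}\theta|}d\mu\le4e^{3a^2/2},\qquad\int e^{|\ip G\theta|}d\mu\le4e^{a^2}.
\end{equation}
With $B_0=\{|P_1\theta-av|\le a/2\}$, the first line gives
\[
\tfrac12e^{-a^2/2}\le\int e^{a\ip v\theta}d\mu\le2e^{3a^2/2}\mu(B_0).
\]
Let $B$ be the part of $B_0$ on which $|\ip G\theta|\le4a^2$ and $\max_i|\ip{e_i}\theta|\le5a$. By \eqref{mgf} and Markov's inequality, $\mu(B)\ge e^{-2a^2}/8$ for large $n$. On $B$ we have $\ip v\theta\ge a/2$ and, by \eqref{couple}, $|P\theta|^2\le C_0a^2$.

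Let $Z'$ be the noise in the repeated measurements and put $\lambda=\eta t/4$. By \eqref{bayes} and \eqref{couple}, the posterior for $A_P$ at $G/2$ is proportional to
\[
e^{(1/2+\eta/4)\ip G\theta+\lambda\ip v\theta}\,\ell(\theta)\,\mu(d\theta),\qquad\ell(\theta)=e^{\sqrt\eta\ip{P\theta}{Z'}-\eta|P\theta|^2/2}.
\]
The mean of $\ell(\theta)$ over $Z'$ is one. By \eqref{mgf} and Markov's inequality, the mass of $\{\ip v\theta\le a/4\}$ under this measure is at most $4e^{2a^2+\lambda a/4}$ with probability tending to one.

By Jensen's inequality, $\int_B\ell\,d\mu\ge\mu(B)e^{W-C_0a^2/2}$, where, given $(G,Z)$, $W$ is centred Gaussian with variance at most $C_0a^2$. So $\int_B\ell\,d\mu\ge\mu(B)e^{-C_0a^2}$ with probability tending to one. The total mass is then at least $\frac18e^{\lambda a/2-(C_0+6)a^2}$. The posterior probability of $\{\ip v\theta\le a/4\}$ is consequently at most
\[
32\,e^{(C_0+8)a^2-\lambda a/4}=32\,e^{-a^2}\to0 .\qedhere
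\]
\end{proof}

We always verify (iii) in the same way. The vector $G$ will be dense or sparse in $D$ orthonormal functions whose frequencies are of order $D$, with $t^2=o(D)$. Suppose that
\begin{equation}\label{spread}
\|f-f_0\|_{L^2}=o_\P(D^{\alpha+1/2}/\sqrt n)\qquad\text{at }\theta_0=\pm G .
\end{equation}
Then the projection of $\theta$ onto these functions has norm at most $R_n$ with probability tending to one, for some $R_n=o(\sqrt D)$. Lemma \ref{shrink}, applied to this projection set to zero when its norm exceeds $R_n$, gives (iii).

\subsection{Proofs of Section \ref{given} (Priors for a given class)}

\begin{proof}[Proof of Theorem \ref{besov}]
\emph{The exponents.} Put $\sigma=\gamma+\alpha+1/2-1/p>0$. For a resolution $D=n^\beta$ define
\[
k(D)=n^{r/2}D^{1-r(\gamma+\alpha+1/2)} .
\]
This is decreasing in $D$, because $\gamma>1/r-1/2$. Let $\beta_*$ be the unique solution of
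\begin{equation}\label{balance}
D^{\alpha+1/2}/\sqrt n=(k(D)/n)^{\nu/2},
\end{equation}
and write $n^{-\kappa_0}$ for the common value. Solving this linear equation in $\beta$ shows that $0<\beta_*<1$ and that $\kappa_0$ is the first term in the definition of $\kappa$.

At $\beta_0=1/(2\gamma+2\alpha+1)$ we have $k(D)=D$, and the two sides of \eqref{balance} are $D^{-\gamma}$ and $D^{-\nu(\gamma+\alpha)}$. Hence $\beta_*\ge\beta_0$ and $\kappa_0\le\gamma\beta_0$, so $\kappa\le\kappa^*$. We have $\kappa_0=\gamma\beta_0$ exactly when $\nu=\gamma/(\gamma+\alpha)$, which is the first alternative in \eqref{phase}.

Otherwise $\beta_*>\beta_0$ and $\nu=(\gamma-1/p+1/q)/\sigma$, and $\kappa=\kappa^*$ if and only if $\kappa_0\ge\nu/2$. At the resolution where $k(D)=1$, the right side of \eqref{balance} is $n^{-\nu/2}$ and the left side is $n^{-\nu_1/2}$, where
\[
\nu_1=\frac{\gamma-1/r}{\gamma+\alpha+1/2-1/r}.
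\]
Thus $\kappa_0\ge\nu/2$ if and only if $\nu_1\ge\nu$. Since $x\mapsto x/(x+\alpha+1/2)$ is increasing, $\nu_1\le\nu$, with equality exactly when $q=\infty$ and $p\le2$. This proves the assertion about \eqref{phase}.

\emph{The modulus.} Let $f\in\cF^\gamma_p$ with $|Af|\le\varepsilon\le1/2$. At the level $d=2^j$ put $N_s=d^{\alpha+1/2-1/s}|x_j|_s$, so that $N_p\le d^{-\gamma}$ and $N_2\le d^\alpha\varepsilon$. Define $s$ by $1/s=\nu/2+(1-\nu)/p$. By H\"older's inequality,
\[
N_q\lesssim d^{(1/s-1/q)_+}N_2^\nu N_p^{1-\nu}\le\varepsilon^\nu d^{\max\{\nu(\gamma+\alpha)-\gamma,\ \nu\sigma-(\gamma-1/p+1/q)\}}\le\varepsilon^\nu .
\]
Also $N_q\lesssim d^{-\gamma+(1/p-1/q)_+}$, which decays geometrically in $j$. Summing in \eqref{Lq} gives
\begin{equation}\label{modulus}
\omega(\varepsilon)\lesssim\varepsilon^\nu\log(1/\varepsilon).
\end{equation}

\emph{The upper bound.} Let $D\simeq n^{\beta_*}$ be a power of two. In Theorem \ref{upper} take
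\[
V=\{f:x_j=0\text{ for }2^j\ge D\},\qquad K=\{f\in V:\max_{j,k}|x_{jk}|\le2\sqrt{(\log n)/n}\}.
\]
Then $\Gamma(K)\ge1-Dn^{-2}\to1$. Form $\cN$ by rounding the coefficients of each element of $(I-Q)\cF^\gamma_p$ towards zero on the grid $n^{-1/2}\mathbb Z$. Both the number of non-zero rounded coefficients and $n$ times the squared rounding error are at most
\[
\sum_{2^j\ge D}\sum_k\min(nx_{jk}^2,1)\le n^{r/2}\sum_{2^j\ge D}|x_j|_r^r\lesssim k(D).
\]
Non-zero rounded coefficients occur only where $2^{j\sigma}\le\sqrt n$, and each has at most $2\sqrt n$ possible values. We can therefore take $n\varepsilon_n^2\simeq\max(k(D),1)\log n$.

The prior is supported in $\cF^\gamma_p+2K$. By Theorem \ref{upper}, with posterior probability tending to one, $f-f_0$ lies both in $2K+2\cF^\gamma_p$ and in $2K+\{h:|Ah|\le M\varepsilon_n\}$. Obtain $h'$ from $f-f_0$ by soft thresholding its coefficients with $2^j<D$ at $4\sqrt{(\log n)/n}$. Among all $h$ with $f-f_0-h\in2K$, this $h'$ minimizes the absolute value of every coefficient. Hence $h'\in2\cF^\gamma_p$ and $|Ah'|\le M\varepsilon_n$. By \eqref{Lq}, \eqref{balance} and \eqref{modulus},
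\[
\|f-f_0\|_{L^q}\lesssim D^{\alpha+1/2}\sqrt{(\log n)/n}+\omega(\varepsilon_n)\lesssim n^{-\kappa}(\log n)^{3/2}.
\]

\emph{The lower bound.} A posterior draw is a randomized estimator. If $\kappa=\kappa^*$, the claim therefore follows from the usual hypercube and two-point lower bounds for $A$. So let $\kappa<\kappa^*$, and suppose that $\Pi_n$ contracts at a rate $\xi_n=o(n^{-\kappa})$. By the first part of the proof, $\kappa=\kappa_0<\nu/2$, $\beta_*>\beta_0$ and $\alpha+1/2-1/q=\sigma(1-\nu)$. With $D=2^j\simeq n^{\beta_*}$ it follows that $k(D)\to\infty$ and $k(D)=o(D)$.

We apply Lemma \ref{spurious} with $f_*=0$, $P_0=0$ and $t^2=\lfloor k(D)\rfloor$. Let $G$ be supported on the wavelets of level $j$, dense if $p\ge2$ and sparse if $p<2$. The truths $\pm G$ have Besov norm $(t^2/k(D))^{1/r}\le1$, so they lie in $\cF^\gamma_p$. By \eqref{balance}, $\xi_n=o(D^{\alpha+1/2}/\sqrt n)$. Since $q\ge2$, \eqref{spread} holds, and with it (iii).

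Choose a level $l\ne j$ with $2^{l\sigma}\le\sqrt n/t$ and $2^{l\sigma}\simeq\sqrt n/t$. Put $v=\psi_{l0}$ and use \eqref{rankone}. The truths $ctv$, $0\le c\le1$, lie in $\cF^\gamma_p$. By \eqref{Lq} and \eqref{balance},
\begin{equation}\label{coordinate}
|\ip v{\theta-\theta_0}|\lesssim\sqrt n\,2^{-l\sigma(1-\nu)}\|f-f_0\|_{L^q}\simeq t\,n^{\kappa}\|f-f_0\|_{L^q}.
\end{equation}
This gives (i), and (ii) is void. The lemma shows that for the operator $A_P\in\cA_\eta$ and the truth $G/2$, which is orthogonal to $v$, the left side of \eqref{coordinate} exceeds $ct$ with probability tending to one. This contradicts uniform contraction at rate $\xi_n$.
\end{proof}

\subsection{Proofs of Section \ref{adapt} (Adaptive priors)}

\begin{proof}[Proof of Theorem \ref{adaptive}]
We build the truth and the operator in stages $i=1,2,\dots$. Before stage $i$ we have a trigonometric polynomial $f_*$ and a projection $P_0$ onto a finite-dimensional space of trigonometric polynomials. Both are zero at the start. Stage $i$ applies Lemma \ref{spurious}, fixes a large $n=n_i$ and a value of $G$, and replaces $(f_*,P_0)$ by
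\[
f_i=f_*+A^{-1}G/(2\sqrt n),\qquad P^{(i)}=P(G).
\]
In both parts of the theorem, $t$ lies between a positive power of $n$ and $\sqrt n$. The frequencies of $G$, $v$ and $P-P_0$ tend to infinity with $n$, and $\|f_i-f_*\|_{L^2}\to0$. The truths in hypothesis (ii) form a bounded set of trigonometric polynomials of fixed degree. Condition \ref{cond} gives every rate $n^{-\kappa'}$, $\kappa'<1/2$, on such a set, so (ii) holds.

\emph{One stage for (a).} Let $D=2^j$ be the largest power of two not exceeding $n^{1/(2i+2\alpha+1/2)}$. Let $t=D^{1/4}$ and let $G$ be dense on the wavelets of level $j$. Then $A^{-1}G/\sqrt n\in\cF^i_\infty$. Since $D$ exceeds $n^{1/(2i+2\alpha+1)}$ by a power of $n$, Condition \ref{cond} with $p=2$ and smoothness $i$ gives \eqref{spread}, and hence (iii).

Because $\alpha>0$, we can take $\gamma'>1/2$ so close to $1/2$ that $\nu'=(\gamma'-1/2)/(\gamma'+\alpha-1/2)$ is less than $1/i$ and the minimax exponent for $\cF^{\gamma'}_1$ in $L^2$ is $\nu'/2$. Choose $l\ne j$ with $2^{l(\gamma'+\alpha-1/2)}\simeq\sqrt n/t$. Put $v=\psi_{l0}$ and use \eqref{rankone}. The truths in (i) lie in a fixed multiple of $\cF^{\gamma'}_1$, and
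\begin{equation}\label{stagea}
|\ip v{\theta-\theta_0}|\lesssim\sqrt n\,2^{-l\alpha}\|f-f_0\|_{L^2}\simeq t^{1-\nu'}n^{\nu'/2}\|f-f_0\|_{L^2}.
\end{equation}
As $t^{\nu'}$ grows like a power of $n$, Condition \ref{cond} gives (i).

By the lemma, for large $n$ there is a value of $G$ such that the set
\[
\Omega_i=\{f:\sqrt n\ip v{A(f-f_i)}>ct/2\}
\]
satisfies
\begin{equation}\label{stage}
\E^{A_{P^{(i)}}}_{f_i}\Pi_{n}(\Omega_i\mid Y)>1-1/i .
\end{equation}
By \eqref{stagea}, for large $n$ every $f\in\Omega_i$ is at $L^2$ distance more than $n^{-1/i}$ from any $f_0$ with $\ip v{A(f_0-f_i)}=0$.

\emph{One stage for (b).} Let $D\simeq n^\beta$ be an integer, with $\beta$ slightly larger than $1/(2\gamma+2\alpha+1)$. Put $t=\sqrt nD^{-\gamma-\alpha}/\log D$, so that $t^2=o(D)$. With $e_k(x)=\sqrt2\cos(2\pi kx)$ and independent fair signs $s_k$, let
\[
G=\frac t{\sqrt D}\sum_{D<k\le2D}s_ke_k,\qquad v=\frac1{\sqrt D}\sum_{D<k\le2D}e_k .
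\]
Let $P_1$ project onto all frequencies $D<|k|\le2D$, and let $P-P_0$ project onto those with $s_{|k|}=1$. Then \eqref{couple} holds. Condition \ref{cond} with $p=2$ and smoothness $\gamma$ gives \eqref{spread}, and hence (iii).

Summation by parts and the $L^1$ bound for the Dirichlet kernel give
\begin{equation}\label{dirichlet}
\|A^{-1}v\|_{L^1}\lesssim D^{\alpha-1/2}\log D,\qquad\|Av\|_{L^1}\lesssim D^{-\alpha-1/2}\log D .
\end{equation}
So the truths in (i) lie in a fixed multiple of $\cF_1^{\gamma+1/2}$. The minimax $L^2$ exponent of this class is
\[
\min\Big\{\frac{\gamma+1/2}{2\gamma+2\alpha+2},\ \frac{\gamma}{2\gamma+2\alpha}\Big\}>\frac{\gamma}{2\gamma+2\alpha+1},
\]
and it exceeds $\beta\gamma$ if $\beta$ is close enough to $1/(2\gamma+2\alpha+1)$. Since $|P_1(\theta-\theta_0)|\le\sqrt nD^{-\alpha}\|f-f_0\|_{L^2}$, Condition \ref{cond} gives (i).

With probability tending to one, $|\ip Gv|\le ct$. With probability tending to one we also have $\|A^{-1}G\|_{L^\infty}\lesssim tD^\alpha\sqrt{\log D}$, by the Salem--Zygmund inequality \cite[Chapter 6]{Ka}. For large $n$, the lemma therefore provides a value of $G$ for which \eqref{stage} holds and $\|f_i-f_*\|_{L^\infty}\le D^{-\gamma}$. By \eqref{dirichlet}, if $f\in\Omega_i$ and $\ip v{A(f_0-f_i)}=0$, then $\|f-f_0\|_{L^\infty}\gtrsim D^{1/2-\gamma}/(\log D)^2$. Choosing first $\beta$ and then $n$, we make this lower bound exceed $n^{-(\gamma-1/2)/(2\gamma+2\alpha+1)-1/i}$.

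\emph{Passing to the limit.} Let $f_0=\lim f_i$, let $P^{(\infty)}$ be the limit of the increasing projections $P^{(i)}$, and let $A'=A_{P^{(\infty)}}$. After stage $i$ we may require that all later stages use only frequencies above any given $J_i$, and change the truth by at most any given $\delta_i>0$ in $L^2$ in total. We choose these numbers so that \eqref{stage} persists. Take $J_i$ above all frequencies used so far.

At the truth $f_i$ and with $n=n_i$, the later repeated measurements are pure noise. They multiply the posterior $\mu_i$ for $A_{P^{(i)}}$ by a Gaussian likelihood ratio $\ell(f)$. Averaging over that noise,
\[
\E|\ell(f)-1|\le\min\{2,\sqrt{n_i}\,\|f^{>J_i}\|_{L^2}\},
\]
where $f^{>J}$ is the part of $f$ with frequencies above $J$. The posterior mass of any set changes by at most $2\int|\ell-1|\,d\mu_i$. By dominated convergence, the expectation of this bound is at most $1/i$ for large $J_i$, whatever the later choices are. Next take $\delta_i$ so small that the laws of the data under $f_i$ and $f_0$ are within $1/i$ in total variation, for every operator in $\cA_\eta$. Then
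\[
\E^{A'}_{f_0}\Pi_{n_i}(\Omega_i\mid Y)>1-3/i .
\]
The function $A(f_0-f_i)$ is orthogonal to the vector $v$ of stage $i$, so the distance bounds on $\Omega_i$ apply to $f_0$.

In (a), the increment of stage $i$ lies in $\cF^i_\infty$ and different stages use different levels, so $f_0\in C^\infty(\T)$. In (b), we may take the frequency blocks to be separated by a factor of at least two, and the bounds on the increments give $f_0\in B^\gamma_{\infty\infty}(\T)$. In (b) the projection $P^{(\infty)}$ is a Fourier multiplier, and so is the equivalent operator $(I+\eta P^{(\infty)})^{1/2}A$.
\end{proof}

\end{document}
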